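\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\W}{\mathbin{\mathbf{W}}}
\newcommand{\M}{\mathbin{\mathbf{M}}}
\newcommand{\R}{\mathbin{\mathbf{R}}}
\newcommand{\inv}{\mathit{inv}}
\newcommand{\Stable}{\mathit{Stable}}
\newcommand{\tr}[3]{#1\langle #2,#3\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\title{A Short Proof of Efficient Normalization\\ for Linear Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

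\begin{document}
\maketitle

\begin{abstract}
In 1992, Chang, Manna, and Pnueli showed that one alternation between strong and weak temporal
operators suffices to express every property of LTL. Almost thirty years later, Sickert and
Esparza, subsequently joined by Rubio, proved that this normal form can be reached directly and
with a single exponential blow-up. Their proofs use either three formula transformations and an
analysis of wrong guesses about the limit behavior of a word, or a rewrite system in three stages.
We give a proof with one transformation and two short lemmas. Once the limit behavior is fixed,
the positions at which a word has stabilized are defined exactly by a safety formula, and this one
formula turns all weak operators into strong ones. The result is a closed form of single
exponential size whose disjuncts are mutually exclusive.
\end{abstract}

\section{Introduction}

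Linear Temporal Logic (LTL) has served as a specification language since the work of Pnueli
\cite{Pnueli77}. Its properties are classified by the safety-progress hierarchy of Lichtenstein,
Manna, Pnueli, and Zuck \cite{LPZ85,MP90}. Chang, Manna, and Pnueli \cite{CMP92} described this
hierarchy by counting alternations between strong operators, like until, and weak ones, like weak
until. Their Normalization Theorem says that one alternation is always enough: in the notation of
\cite{CP03}, each formula has an equivalent in the class $\Delta_2$.

The main theorem of Esparza, Rubio, and Sickert \cite{ERS24}, first obtained in \cite{SE20},
adds that for a formula of size $n$ one can write down such an equivalent of size $2^{O(n)}$.
Normalization has since become a step in tools for reactive synthesis (see \cite{WPGV26}), which
makes a short proof worth having. We recall how the existing proofs go.

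\begin{itemize}
\item The original argument \cite{LPZ85,Zuck86,CMP92} passes through past operators, counter-free
automata, and star-free expressions. Its blow-up is non-elementary.

\item Sickert and Esparza \cite{SE20} build on the Master Theorem of Esparza,
K\v{r}et\'{\i}nsk\'{y}, and Sickert \cite{EKS18}. They guess the limit behavior of the subformulas
and obtain a normal form for \emph{stable} words from two dual transformations, into $\Pi_1$ and
into $\Sigma_1$. A third transformation, into $\Sigma_2$, extends it to all words. Their lemmas are
one-sided implications, which also cover guesses that are too small or too large.

\item The first proof of \cite{ERS24} organizes these three transformations around a Contextual
Equivalence Lemma for well-founded bases. Each transformation is shown to be correct for the right
guess and monotone in the guess.

\item The second proof of \cite{ERS24}, which comes from \cite{ERS22}, applies six rewrite rules in
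three stages, and eight more for the release operators. Each stage has its own termination measure
and size estimate.
\end{itemize}

We prove the single exponential theorem, for the full syntax of \cite{ERS24} and without using any
of these results, from two observations.

\begin{enumerate}
\item If a formula $s$ holds infinitely often on a word, and only where $\G\alpha$ holds, then
$\alpha\W\beta$ can be replaced by $\alpha\U(\beta\vee s)$ on that word. We call $s$ an \emph{exit}.
The statement ``the word is stable from here on'' is an exit for all weak operators that need one.
\item This statement is equivalent to a safety formula together with a condition that does not
depend on the position. To see this, apply (1) with the exit $\true$.
\end{enumerate}

Several ingredients are due to others. The case distinction on limit behaviors, stable words, and
the verification of a guess from smaller to larger subformulas come from \cite{EKS18}. Replacing
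$\alpha\W\beta$ by $\alpha\U(\beta\vee s)$, with a safety formula $s$ tailored to $\alpha$, is the
idea of \cite{SE20}. Making the guess about operands follows \cite{ERS22,ERS24}. Weinhuber et al.\
\cite{WPGV26}, for a different purpose, substitute $\true$ for the safety subformulas of the normal
form to obtain a formula of $\Sigma_1$. What is new here, to our knowledge, is to normalize
\emph{stability itself} and to use it as the common exit. The same equivalence then supplies the
exit and verifies the guess, and wrong guesses need no analysis.

Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:hierarchy} defines the hierarchy.
Section~\ref{sec:proof} contains the proof, which ends in Theorem~\ref{thm:main}, and compares it
with the earlier ones. Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelims}

Fix a finite set $Ap$ of atomic propositions. A \emph{word} is an infinite sequence
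$w=w[0]\,w[1]\cdots$ of subsets of $Ap$, and $w_i$ is its suffix $w[i]\,w[i+1]\cdots$.

\subsection{Syntax and semantics of LTL}

Formulas are given by the following grammar, where $a\in Ap$:
\[
\varphi ::= \true \mid \false \mid a \mid \neg a \mid \varphi\wedge\varphi \mid \varphi\vee\varphi
\mid \X\varphi \mid \varphi\U\varphi \mid \varphi\M\varphi \mid \varphi\W\varphi \mid \varphi\R\varphi .
\]
We have $w\models a$ iff $a\in w[0]$, the Boolean symbols have their usual meaning, and
\[
\begin{array}{lcl}
w\models\X\alpha & \text{iff} & w_1\models\alpha,\\
w\models\alpha\U\beta & \text{iff} & \text{for some $k$, $w_k\models\beta$ and $w_j\models\alpha$ for all $j<k$},\\
w\models\beta\M\alpha & \text{iff} & \text{for some $k$, $w_k\models\beta$ and $w_j\models\alpha$ for all $j\le k$},\\
w\models\alpha\W\beta & \text{iff} & \text{$w\models\alpha\U\beta$, or $w_j\models\alpha$ for all $j$},\\
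w\models\beta\R\alpha & \text{iff} & \text{$w\models\beta\M\alpha$, or $w_j\models\alpha$ for all $j$}.
\end{array}
\]
The operators $\U$ and $\M$ are \emph{strong}, and $\W$ and $\R$ are \emph{weak}. We write
$\F\beta$ for $\true\U\beta$ and $\G\alpha$ for $\alpha\W\false$. An empty conjunction is $\true$.
The \emph{size} $|\psi|$ counts the nodes of the syntax tree of $\psi$, with literals as leaves.

\paragraph{Negation.} The formula $\ol\psi$ arises from $\psi$ by exchanging $\true$ with $\false$,
$a$ with $\neg a$, $\wedge$ with $\vee$, $\U$ with $\R$, and $\W$ with $\M$. It has the same size as
$\psi$, and $w\models\ol\psi$ iff $w\not\models\psi$. So allowing arbitrary negations in the input
would change nothing below.

\paragraph{Equivalence on a word.} We say that $\psi$ \emph{holds at position $i$} of $w$ if
$w_i\models\psi$. We write $\psi\equiv_w\chi$ if $\psi$ and $\chi$ hold at the same positions of
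$w$, and $\psi\equiv\chi$ if this is so for all $w$. By the semantics, $\equiv_w$ is a congruence:
replacing an operand by an $\equiv_w$-equivalent one gives an $\equiv_w$-equivalent formula.

\section{The Safety-Progress Hierarchy}
\label{sec:hierarchy}

Only the syntactic form of the hierarchy is needed.

\begin{definition}[\cite{CMP92,CP03}]
The formulas without temporal operators form the class $\Sigma_0=\Pi_0$. For $i\ge0$,
\begin{itemize}
\item $\Sigma_{i+1}$ is the closure of $\Pi_i$ under $\wedge$, $\vee$, $\X$, and the strong operators;
\item $\Pi_{i+1}$ is the closure of $\Sigma_i$ under $\wedge$, $\vee$, $\X$, and the weak operators;
\item $\Delta_{i+1}$ is the closure of $\Sigma_{i+1}\cup\Pi_{i+1}$ under $\wedge$ and $\vee$.
\end{itemize}
\end{definition}

Thus $\Sigma_1$ consists of the formulas without weak operators. Their negations form $\Pi_1$, the
class of \emph{safety formulas}.

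\section{A Short Proof of the Normalization Theorem}
\label{sec:proof}

\subsection{Exits and stable words}
\label{subsec:idea}

Let $\alpha=d\vee(a\U b)$ and consider $\varphi=\F(c\wedge\G\alpha)$. This formula is not in
$\Delta_2$, because $\G$ sits between two strong operators. On words that violate $\alpha$
infinitely often, $\G\alpha$ can be replaced by $\false$. Every other word eventually settles into
one of two behaviors, according to whether $b$ recurs:
\[
\G\alpha\wedge\G\F b\;\equiv\;\G\big(d\vee(a\W b)\big)\wedge\G\F b
\qquad\text{or}\qquad
\G\alpha\wedge\G\neg b\;\equiv\;\G(d\wedge\neg b).
\]
Each right-hand side is a safety formula $s$, except for the conjunct $\G\F b$, whose truth does not
depend on the position. So on a word of either kind, the corresponding $s$ tells exactly where the
word has settled. On this word $\G\alpha$ can be replaced by $\alpha\U s$, and
$\F(c\wedge(\alpha\U s))$ belongs to $\Sigma_2$. We now carry this out for arbitrary formulas.

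\subsection{Normalization I: The formula $\tr{\psi}{C}{s}$}

The \emph{invariant} of $\alpha\W\beta$, and of $\beta\R\alpha$, is the operand $\alpha$. Let
$\inv(\psi)$ be the set of invariants of all subformulas of $\psi$ of these two forms, $\psi$
included. Its elements are proper subformulas of $\psi$.

\begin{definition}
\label{def:tr}
Let $C$ be a set of formulas and $s$ a formula. Put $s_\alpha:=s$ for $\alpha\in C$ and
$s_\alpha:=\false$ for $\alpha\notin C$. The map $\psi\mapsto\tr{\psi}{C}{s}$ fixes constants and
literals, commutes with $\wedge$, $\vee$, $\X$, $\U$, and $\M$, and is given on weak operators by
\begin{align*}
\tr{(\alpha\W\beta)}{C}{s} &:= \tr{\alpha}{C}{s}\U\big(\tr{\beta}{C}{s}\vee s_\alpha\big),\\
\tr{(\beta\R\alpha)}{C}{s} &:= \big(\tr{\beta}{C}{s}\vee s_\alpha\big)\M\tr{\alpha}{C}{s}.
\end{align*}
\end{definition}

The only weak operators of $\tr{\psi}{C}{s}$ are those inside the copies of $s$. Hence
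$\tr{\psi}{C}{\true}\in\Sigma_1$, and $\tr{\psi}{C}{s}\in\Sigma_2$ whenever $s\in\Pi_1$.

We call $s$ an \emph{exit for $\alpha$ on $w$} if $s$ holds at infinitely many positions of $w$, and
$\G\alpha$ holds wherever $s$ does.

\begin{lemma}[Exit Lemma]
\label{lem:exit}
Let $w$ be a word. Suppose that $s$ is an exit on $w$ for every $\alpha\in\inv(\psi)\cap C$, and that
$w\not\models\F\G\alpha$ for every $\alpha\in\inv(\psi)\setminus C$. Then
$\psi\equiv_w\tr{\psi}{C}{s}$.
\end{lemma}

\begin{proof}
For every $\alpha\in\inv(\psi)$ we have
\[
\G\alpha\;\equiv_w\;\alpha\U s_\alpha\;\equiv_w\;s_\alpha\M\alpha .
\]
Indeed, if $\alpha\notin C$, none of the three formulas holds anywhere on $w$. Let $\alpha\in C$.
If $\G\alpha$ holds at $i$, then any $k\ge i$ at which $s$ holds is a witness for the other two
formulas at $i$. Conversely, if one of them holds at $i$ with witness $k$, then $\alpha$ holds at
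$i,\dots,k-1$ and $\G\alpha$ holds at $k$, so $\G\alpha$ holds at $i$. It follows that
\begin{align*}
\alpha\W\beta &\;\equiv\;(\alpha\U\beta)\vee\G\alpha
 \;\equiv_w\;(\alpha\U\beta)\vee(\alpha\U s_\alpha)\;\equiv\;\alpha\U(\beta\vee s_\alpha),\\
\beta\R\alpha &\;\equiv\;(\beta\M\alpha)\vee\G\alpha
 \;\equiv_w\;(\beta\M\alpha)\vee(s_\alpha\M\alpha)\;\equiv\;(\beta\vee s_\alpha)\M\alpha .
\end{align*}
As $\equiv_w$ is a congruence, the lemma follows by induction on the subformulas of $\psi$.
\end{proof}

\subsection{Normalization II: The formulas $S_C$ and $L_C$}

From now on fix a formula $\varphi$ of size $n$. Its \emph{basis} $B$ is the least set of formulas
such that
\[
\inv(\varphi)\subseteq B\qquad\text{and}\qquad \inv(\ol\alpha)\subseteq B\ \text{ for all }\alpha\in B .
\]
The set $\inv(\varphi)\cup\inv(\ol\varphi)$ has both properties, because negation exchanges the
subformulas of $\varphi$ with those of $\ol\varphi$. So it contains $B$. Each of the fewer than
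$n/2$ binary nodes of $\varphi$ is weak in at most one of $\varphi$ and $\ol\varphi$, and therefore
$|B|<n/2$.

\begin{definition}
For $C\subseteq B$ let
\[
\Stable_C:=\bigwedge_{\alpha\in C}\G\alpha\;\wedge\bigwedge_{\alpha\in B\setminus C}\G\F\,\ol\alpha .
\]
Further, with $E_{C,\alpha}:=\tr{\ol\alpha}{C}{\true}\in\Sigma_1$, let
\[
S_C:=\bigwedge_{\alpha\in C}\G\,\ol{E_{C,\alpha}}\;\in\Pi_1
\qquad\text{and}\qquad
L_C:=\bigwedge_{\alpha\in B\setminus C}\G\F E_{C,\alpha}\;\in\Pi_2 .
\]
\end{definition}

The formula $\Stable_C$ says that the members of $C$ never fail, while all other members of $B$ fail
infinitely often. It may have many alternations, but the next lemma removes them.

\begin{lemma}[Stability Lemma]
\label{lem:stable}
$\Stable_C\equiv S_C\wedge L_C$ for every $C\subseteq B$.
\end{lemma}

\begin{proof}
Each side has one conjunct for each $\alpha\in B$. Let $w$ be a word. If $w$ satisfies all conjuncts
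on both sides, there is nothing to show. Otherwise choose $\alpha\in B$ of least size such that $w$
violates at least one of the two conjuncts for $\alpha$.

Every $\gamma\in\inv(\ol\alpha)$ lies in $B$ and is smaller than $\alpha$, so $w$ satisfies the
conjunct of $\Stable_C$ for $\gamma$. If $\gamma\in C$, this says that $\true$ is an exit for
$\gamma$ on $w$. If $\gamma\notin C$, it says that $w\not\models\F\G\gamma$. The Exit Lemma gives
$\ol\alpha\equiv_w E_{C,\alpha}$, and so also $\alpha\equiv_w\ol{E_{C,\alpha}}$. Hence the two
conjuncts for $\alpha$ agree on $w$. Both are therefore violated, and $w$ satisfies neither side.
\end{proof}

\subsection{Normalization III: The Normalization Theorem}

\begin{theorem}[Normalization Theorem]
\label{thm:main}
Let $\varphi$ be a formula of size $n$ with basis $B$. Then
\[
\varphi\;\equiv\;\bigvee_{C\subseteq B}\Big(\tr{\varphi}{C}{S_C}\;\wedge\;\F S_C\;\wedge\;L_C\Big).
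\]
The right-hand side belongs to $\Delta_2$ and has size $O(2^{|B|}n^3)\subseteq 2^{O(n)}$. No word
satisfies two of its disjuncts. If $\varphi$ has $m$ distinct subformulas, then there are at most
$2^m$ disjuncts, each with $O(m)$ distinct subformulas.
\end{theorem}

\begin{proof}
\emph{Equivalence.} Let $w$ be a word and $C_w:=\{\alpha\in B: w\models\F\G\alpha\}$. As $B$ is
finite, $\Stable_{C_w}$ holds at all but finitely many positions of $w$. For $C\ne C_w$, the formula
$\Stable_C$ holds at none. Since $L_C$ holds either at all positions or at none, the Stability Lemma
gives $\F S_C\wedge L_C\equiv\F\,\Stable_C$. Thus $w\models\F S_C\wedge L_C$ iff $C=C_w$, and no
other disjunct can hold.

Let $C=C_w$. Then $L_C$ holds at all positions of $w$, so $S_C\equiv_w\Stable_C$ by the Stability
Lemma. Hence $S_C$ is an exit on $w$ for every $\alpha\in C$, while $w\not\models\F\G\alpha$ for
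every $\alpha\in B\setminus C$. Since $\inv(\varphi)\subseteq B$, the Exit Lemma gives
$\varphi\equiv_w\tr{\varphi}{C}{S_C}$. So $w$ satisfies the disjunct for $C_w$ iff $w\models\varphi$.

\smallskip\noindent
\emph{Class.} From $S_C\in\Pi_1$ we get $\tr{\varphi}{C}{S_C}\wedge\F S_C\in\Sigma_2$, and
$L_C\in\Pi_2$.

\smallskip\noindent
\emph{Size.} Definition~\ref{def:tr} adds one disjunction and one copy of $s$ or $\false$ per weak
node, so $|\tr{\psi}{C}{s}|\le|\psi|\,(|s|+2)$. Hence $E_{C,\alpha}$ has size at most $3n$, the
formulas $S_C$ and $L_C$ have size $O(n^2)$, and each of the $2^{|B|}$ disjuncts has size $O(n^3)$.

\smallskip\noindent
\emph{Subformulas.} Each subformula of $\varphi$ contributes at most one element to
$\inv(\varphi)\cup\inv(\ol\varphi)$, so $|B|\le m$. For fixed $C$ and $s$, each of the at most $2m$
subformulas of $\varphi$ and $\ol\varphi$ gives rise to its translation and at most one inserted
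disjunction. Apart from $\false$ and the subformulas of $s$, the translations have no other
subformulas. Taking $s=\true$ shows that the $E_{C,\alpha}$ and their negations have $O(m)$
subformulas in total, and so do $S_C$ and $L_C$. Taking $s=S_C$ gives the same bound for
$\tr{\varphi}{C}{S_C}$.
\end{proof}

\begin{example}
For $\varphi=\F(c\wedge\G\alpha)$ from Section~\ref{subsec:idea} we have
$\ol\alpha=\neg d\wedge(\neg a\R\neg b)$ and $B=\{\alpha,\neg b\}$. If $\alpha\notin C$, then
$\tr{\varphi}{C}{S_C}\equiv\false$. For $C=\{\alpha\}$ we get $S_C\equiv\G(d\vee(a\W b))$ and
$L_C=\G\F b$. For $C=B$ we get $S_C\equiv\G(d\vee b)\wedge\G\neg b\equiv\G(d\wedge\neg b)$ and
$L_C=\true$. In both cases $\tr{\varphi}{C}{S_C}$ implies $\F S_C$, so
\[
\varphi\;\equiv\;\Big(\F\big(c\wedge(\alpha\U\G(d\vee(a\W b)))\big)\wedge\G\F b\Big)
\;\vee\;\F\big(c\wedge(\alpha\U\G(d\wedge\neg b))\big).
\]
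\end{example}

\begin{remark}
Our disjuncts are not literally those of \cite{ERS24}, but they have the same shape. Since
$\F S_C\equiv\bigwedge_{\alpha\in C}\F\G\,\ol{E_{C,\alpha}}$, each is a conjunction of a
$\Sigma_2$-formula, formulas $\F\G\pi$ with $\pi\in\Pi_1$, and formulas $\G\F\sigma$ with
$\sigma\in\Sigma_1$. This shape and the bounds in the last sentence of Theorem~\ref{thm:main} are
what \cite{ERS24} needs from the normal form for its double exponential translation to
deterministic Rabin automata. The dual normal form is obtained by normalizing $\ol\varphi$ and
negating the result.
\end{remark}

\subsection{Evaluation}

The equivalence in Theorem~\ref{thm:main} rests on one structural induction, in the Exit Lemma, and
one choice of a smallest formula, in the Stability Lemma. The latter is what remains of the
induction along the basis in \cite{ERS24}. The other parts of the proofs in \cite{SE20,ERS24}
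disappear for three reasons.

\begin{itemize}
\item The safety formulas that those proofs insert may hold before the word has stabilized, so
their soundness at unstable positions needs a separate lemma. On the words where it matters, our
$S_C$ holds exactly at the stable positions.
\item Their disjuncts can be satisfied under a wrong guess, which must then be shown harmless by
monotonicity or by one-sided implications. Our test $\F S_C\wedge L_C$ accepts only the right guess.
\item Their transformations into $\Sigma_2$ and $\Sigma_1$ have separate correctness proofs. Here
the two roles are played by the instances $s=S_C$ and $s=\true$ of one lemma.
\end{itemize}

The price is that a disjunct, written as a tree, has size $O(n^3)$ instead of the $O(n^2)$ of
\cite{ERS24}, because $S_C$ is repeated. The total is $O(2^{n/2}n^3)$, and the repetition costs
nothing when subformulas are shared. On the other hand, strong operators with no weak operator above
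them do not contribute to $B$. For the formulas
\[
(\cdots(((a_0\U a_1)\W a_2)\U a_3)\cdots)\U a_k ,
\]
on which the closed form of \cite{ERS24} has exponentially many disjuncts, our basis is
$\{a_0\U a_1,\neg a_1\}$, and we get four disjuncts of size $O(k)$. In general, however, the
construction enumerates all subsets of $B$, even if $\varphi$ is already in $\Delta_2$. The rewrite
system of \cite{ERS22,ERS24} avoids this and may well remain the better algorithm in practice.

\section{Conclusion}
\label{sec:concl}

Single exponential normalization of LTL follows from applying one substitution lemma twice. With
the exit $\true$, it shows that stability is a safety property up to a limit condition. With that
safety property as the exit, it brings an arbitrary formula into $\Sigma_2$ on all words with the
given limit behavior. Joining the exponentially many limit behaviors yields the formula of
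$\Delta_2$.

\end{document}
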